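# A short proof of classical solvability of the two-dimensional van Roosbroeck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser, Neidhardt and Rehberg proved that the two-dimensional drift–diffusion equations for semiconductors, with rough coefficients and mixed boundary conditions, have a unique local classical solution in $L^p$. We give a self-contained proof by a contraction argument for the time-integrated equations. It uses no theorem on quasilinear or non-autonomous evolution equations. It also removes the growth conditions on the statistics and identifies the continuity condition on the densities of states that is necessary and sufficient for the theorem.

## 1. Introduction

### Known results

Gajewski and Gröger [4] obtained global weak solutions of van Roosbroeck's system for a restricted class of reaction terms. Kaiser, Neidhardt and Rehberg [7, Theorem 7.4] proved local existence and uniqueness of classical $L^p$ solutions in two dimensions, for general statistics and general, possibly nonlocal, reactions. Their proof has four stages.

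1. They solve a nonlinear Poisson equation, prove that its solution operator is $C^1$, and estimate the derivative.
2. They eliminate the electrostatic potential. This gives a quasilinear system with a nonlocal, non-diagonal principal part.
3. They apply the main theorem and an embedding theorem of a separate paper [6], which rests on Sobolevskii's theory of quasilinear equations.
4. They recover the continuity equations by proving that an operator matrix is injective.

Disser and Rehberg [3] treat three dimensions by a similar elimination, using maximal parabolic regularity and results on fractional powers of elliptic operators.

The simplest later approach I know is that of Meinlschmidt and Rehberg [9]. It is carried out for Boltzmann statistics, in spaces of negative order, and under a multiplier condition on coefficients. It rests on Sneiberg's theorem and on interpolation theory for mixed boundary conditions. It does not cover the theorem of [7].

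### What is new

We prove the theorem of [7] without any of the four stages. Three observations replace them.

* **The potential solves an ordinary differential equation of lower order.** We keep it as an unknown and evolve it by conservation of the total current. This law is classical: it appears in [7], and Mock [10] used it to update the potential numerically. The new point is the elementary inequality (6), which shows that this coupling has no higher order than the gradient terms. It also implies the embedding theorem of [6].
* **The elliptic part can be made linear and independent of time.** A Kirchhoff-type substitution moves the quasilinearity under the time derivative. After integration in time, one pointwise inequality gives both existence and uniqueness.
* **Regularity takes one step.** The hypothesis $\theta>\frac12+\frac1q$ on the initial value makes the Taylor remainder of the nonlinearity $O(|t-s|^{1+\alpha})$ in $L^p$.

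### Tools

Besides Banach's fixed point theorem, the Lax–Milgram lemma and standard Sobolev space theory, we use three textbook facts.

**(T1)** Let $B$ be a closed operator on a reflexive space. Suppose $\lambda+B$ is invertible and $\|\lambda(\lambda+B)^{-1}\|\le C$ for $\operatorname{Re}\lambda\ge0$. Then $-B$ generates an analytic $C_0$-semigroup, and $\|B^ne^{-tB}\|\le C_nt^{-n}$ with $C_n$ depending only on $C$ and $n$. For Hölder continuous $M$, Duhamel's integral is the unique classical solution of $w'+Bw=M$, $w(0)=0$. See [8, Chapters 2 and 4].

**(T2)** Operator bounds interpolate on the complex interpolation spaces $[X,\mathcal D]_\sigma$. If $\mathcal D\hookrightarrow X$ and $0<\sigma<1$, then $\mathcal D$ is dense in $[X,\mathcal D]_\sigma$, and $\|x\|_{[X,\mathcal D]_\sigma}\le\|x\|_X^{1-\sigma}\|x\|_{\mathcal D}^\sigma$.

**(T3)** A Lipschitz, strongly monotone map from a Hilbert space to its dual is bijective (Zarantonello).

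## 2. The theorem

We use the setting of [7], with initial time $0$.

Let $\Omega\subset\widehat\Omega\subset\mathbb R^2$ be bounded Lipschitz domains. Let $\Gamma\subsetneq\partial\Omega$ and $\widehat\Gamma\subset\partial\widehat\Omega$ be finite unions of open arcs whose complements have no one-point components. The space $W^{1,s}_\Gamma$ is the closure in $W^{1,s}(\Omega)$ of the smooth functions vanishing near $\partial\Omega\setminus\Gamma$, and $W^{-1,s}_\Gamma=(W^{1,s'}_\Gamma)^*$. Spaces on $\widehat\Omega$ carry a hat. Functions on $\Omega$ are extended by zero when necessary.

For test functions $v\in W^{1,2}_\Gamma$ and $\hat v\in\widehat W^{1,2}_{\widehat\Gamma}$, and for $k=1,2$, set

$$\langle \operatorname{div}j,v\rangle=-\int_\Omega j\cdot\nabla v,\qquad \langle A_k\phi,v\rangle=\int_\Omega\mu_k\nabla\phi\cdot\nabla v,$$

$$\langle P\psi,\hat v\rangle=\int_{\widehat\Omega}\varepsilon\nabla\psi\cdot\nabla\hat v+\int_{\widehat\Gamma}\varepsilon_{\widehat\Gamma}\,\psi\hat v .$$

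The matrices $\mu_k$ and $\varepsilon$ are real, measurable, bounded and uniformly elliptic, and $\varepsilon$ is symmetric. The function $\varepsilon_{\widehat\Gamma}\ge0$ defines a bounded form. Either $\widehat\Gamma\ne\partial\widehat\Omega$, or $\varepsilon_{\widehat\Gamma}>0$ on a set of positive measure. Thus $A_k$ and $P$ are coercive.

Write $W=\widehat W^{1,q}_{\widehat\Gamma}$ and $W^-=\widehat W^{-1,q}_{\widehat\Gamma}$. As in [7], fix $q\in(2,4)$ such that

$$P:W\to W^-\quad\text{and}\quad A_k:W^{1,q}_\Gamma\to W^{-1,q}_\Gamma\quad\text{are isomorphisms.}\tag{1}$$

Such exponents are supplied by Gröger's theorem [5]. Put

$$p=\tfrac q2,\qquad \kappa=\tfrac12+\tfrac1q,\qquad \mathcal D_k=\{\phi\in W^{1,2}_\Gamma:A_k\phi\in L^p\}.$$

Let $X=L^p\times L^p$, $\mathcal D=\mathcal D_1\times\mathcal D_2$ and $A=\operatorname{diag}(A_1,A_2)$. An unmarked norm is that of $L^p$ or $X$, and $\mathcal D$ has the norm $\|A\phi\|$. Let $X_\sigma=[X,\mathcal D]_\sigma$. Complex interpolation and resolvents refer to complexifications. Operations on pairs act componentwise.

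The hypotheses are as follows, with $I=[0,T_1]$ and some $\eta\in(0,1]$.

* **(H1)** $F_k,G_k\in C^2(\mathbb R)$ are positive, and $F_k'>0$.
* **(H2)** The band edges $b_k$ and the Dirichlet liftings $\Phi_k$ lie in $C^\eta(I;W^{1,q})\cap C^{1,\eta}(I;L^p)$. The lifting $\psi_\circ$ lies in the corresponding space on $\widehat\Omega$. Moreover $A_k\Phi_k=0$ and $P\psi_\circ=0$. The doping, including the Robin datum, is $d\in C^{1,\eta}(I;W^-)$.
* **(H3)** The reactions $r_k:I\times\widehat W^{1,q}\times(W^{1,q})^2\to L^p$ are $\eta$-Hölder in $t$ and Lipschitz in the other arguments, uniformly on bounded sets.
* **(H4)** The densities of states $\rho_k\in C^{1,\eta}(I;L^2)$ have a uniform positive lower bound, and $\rho_k(t)\in L^\infty$ for each $t$.
* **(H5)** $\phi^0\in X_\theta$ for some $\theta\in(\kappa,1)$.

The electrochemical potentials are $\phi+\Phi$ and the electrostatic potential is $\psi+\psi_\circ$. With $\iota\psi=(-\psi|_\Omega,\psi|_\Omega)$ and $z=\Phi+\iota\psi_\circ+b$, define

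$$\chi=\phi+\iota\psi+z,\qquad u=\rho F(\chi),\qquad j_k=G_k(\chi_k)\mu_k\nabla(\phi_k+\Phi_k).$$

Following [7, Definition 4.1], a *solution on $[0,T]$* is a pair with $\phi(0)=\phi^0$ such that

$$\begin{gathered}\phi\in C^1((0,T);X)\cap C((0,T];\mathcal D)\cap C([0,T];X_\theta),\\ \psi\in C^1((0,T);W)\cap C([0,T];W),\end{gathered}\tag{2}$$

$$\begin{gathered}u_k\in C([0,T];L^\infty)\cap C^1((0,T);L^p),\\ j_k\in C([0,T];L^q),\qquad \operatorname{div}j_k\in C((0,T];L^p),\end{gathered}\tag{3}$$

$$\begin{aligned}P\psi&=d+u_1-u_2&&\text{on }[0,T],\\ u_k'-\operatorname{div}j_k&=r_k(t,\psi+\psi_\circ,\phi+\Phi)&&\text{on }(0,T).\end{aligned}\tag{4}$$

**Theorem.** *Assume (1) and (H1)–(H5). A solution exists on some interval $[0,T]$, $T>0$, if and only if*

$$\rho_1,\rho_2\in C([0,T'];L^\infty)\quad\text{for some }T'>0.\tag{R}$$

*Any two solutions agree on their common interval.*

**Relation to the statement in [7].** The hypotheses are those of [7], without the growth conditions on $F_k$ and $G_k$. Condition (R) is not stated there, but the proof of [7, Lemma 6.9] tacitly uses the stronger property that $\rho_k$ is Hölder continuous in $L^\infty$.

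Condition (R) is necessary. By Lemma 2 below, any solution has $\chi_k\in C([0,T];L^\infty)$. Hence $\rho_k=u_k/F_k(\chi_k)\in C([0,T];L^\infty)$ by (3).

It does not follow from (H4). For $x_0\in\Omega$, take $\rho_k(0)=1$ and $\rho_k(t,x)=1+\exp(-|x-x_0|^2/t^6)$. Then $\|\partial_t^n(\rho_k-1)\|_{L^2}\le C_nt^{3-n}$, but $\|\rho_k(t)-\rho_k(0)\|_{L^\infty}=1$.

Thus the theorem gives the conclusion of [7] in every case in which that conclusion is true. From now on we assume (R) and shorten $I$ so that $T'=T_1\le1$.

## 3. Three linear estimates

Let $c=(c_1,c_2)$ be measurable, with $0<c_-\le c_k\le c_+$, and let $B=c^{-1}A$ with domain $\mathcal D$. Constants in this section depend on $c$ only through $c_\pm$.

The first lemma uses the classical $L^p$ test function; compare [1]. The deduction of the gradient bound is an argument of Stein's type; compare [2].

**Lemma 1.** *The operator $B$ is invertible, and $-B$ generates an analytic semigroup on $X$. For $\sigma,\tau\in[0,1]$ and $t>0$,*

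$$\|B^ne^{-tB}\|_{X_\sigma\to X_\tau}\le Ct^{\sigma-\tau-n},\tag{5}$$

*provided that $n\in\{1,2\}$, or that $n=0$ and $\sigma\in\{0,\tau\}$. The embedding $X_\sigma\hookrightarrow X$ is compact for $\sigma>0$. Finally, $\|\nabla\phi\|^2\le C\|A\phi\|\,\|\phi\|$ on $\mathcal D$.*

*Proof.* Work with one component. Since $W^{1,2}\hookrightarrow L^{p'}$, Lax–Milgram shows that $\lambda+B$ is invertible for $\operatorname{Re}\lambda\ge0$. Let $h=(\lambda+B)\phi$. Test $\lambda c\phi+A\phi=ch$ with $\omega\phi\in W^{1,2}_\Gamma$, where $\omega=(|\phi|^2+\delta)^{(p-2)/2}$ and $\delta>0$. Since $\omega|\phi|\le|\phi|^{p-1}$,

$$\Big|\lambda\int c\,\omega|\phi|^2+Q\Big|\le C\|h\|\,\|\phi\|^{p-1},\qquad Q=\int\mu\nabla\phi\cdot\overline{\nabla(\omega\phi)}.$$

At each point write $\phi=e^{i\vartheta}|\phi|$ and $\nabla\phi=e^{i\vartheta}(\xi+i\zeta)$ with $\xi,\zeta\in\mathbb R^2$. Then $\nabla(\omega\phi)=\omega e^{i\vartheta}(\gamma\xi+i\zeta)$ with $\gamma\in[p-1,1]$. The real part of the integrand of $Q$ is $\omega(\gamma\,\mu\xi\cdot\xi+\mu\zeta\cdot\zeta)$. So $\operatorname{Re}Q$ and $|Q|$ are both comparable to $\int\omega|\nabla\phi|^2$. Taking real parts first, and then absolute values, gives

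$$\int\omega|\nabla\phi|^2+|\lambda|\int\omega|\phi|^2\le C\|h\|\,\|\phi\|^{p-1}.$$

As $\delta\to0$ we get $|\lambda|\|\phi\|\le C\|h\|$. Now (T1) gives (5) for $\sigma,\tau\in\{0,1\}$, and interpolation gives the other cases.

The operators $e^{-tB}$ are compact on $X$, since $\mathcal D_k\hookrightarrow W^{1,2}$. By (5), $\|1-e^{-tB}\|_{X_\sigma\to X}\le Ct^\sigma$. Hence $X_\sigma\hookrightarrow X$ is compact.

Finally, Hölder's inequality gives

$$\|\nabla\phi\|^2\le\big\|(|\phi|^2+\delta)^{1/2}\big\|^{2-p}\int\omega|\nabla\phi|^2.$$

Take $\lambda=0$ above and let $\delta\to0$. ∎

Let $Z=(W^{1,q'}(\Omega))^*$. These test functions satisfy no boundary condition. This matters because test functions for Poisson's equation need not vanish on $\partial\Omega\setminus\Gamma$.

Sobolev's embedding reads $W^{1,q'}\hookrightarrow L^{2p'}$, so $L^p\hookrightarrow Z$. Restriction gives bounded maps $Z\to W^{-1,q}_\Gamma$ and $Z\to W^-$. On $L^p$, the second map is extension by zero. Since $\frac1q+\frac1{p'}=\frac1{q'}$, functions in $W^{1,q}$ are bounded multipliers on $W^{1,q'}$, and hence on $Z$.

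**Lemma 2.** *For $\phi\in\mathcal D_k$,*

$$\|A_k\phi\|_Z\le C\|A_k\phi\|^{\kappa}\|\phi\|^{1-\kappa}.\tag{6}$$

*Consequently, for $\kappa<\beta<1$, the operator $A$ extends to a bounded map $X_\beta\to Z^2$, and $X_\beta\hookrightarrow(W^{1,q}_\Gamma)^2$.*

*Proof.* Take $v\in C^1(\overline\Omega)$ with $\|v\|_{W^{1,q'}}=1$, and put $w=|v|^{p'-1}v$. Since $(p'-1)q=2p'$, the Hölder and Sobolev inequalities give $\|w\|_{W^{1,1}}\le C$.

Let $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le\delta\}$. Then $\int_{\Omega_\delta}|w|\le C\delta$ for all $\delta>0$. For small $\delta$, this follows from the one-dimensional embedding $W^{1,1}\hookrightarrow L^\infty$ on the vertical segments of Lipschitz charts. For other $\delta$ it is trivial.

Extend $v$ and $w$ by zero to $\mathbb R^2$. Distinguishing whether or not the segment $[x-h,x]$ lies in $\Omega$, we obtain

$$\int|v(x-h)-v(x)|^{p'}dx\le C\int|w(x-h)-w(x)|\,dx\le C|h|\int_\Omega|\nabla w|+C\int_{\Omega_{|h|}}|w|\le C|h|.$$

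Therefore $\tilde v=v\,1_{\Omega\setminus\Omega_{2\delta}}$ satisfies $\|\tilde v(\cdot-h)-v\|_{L^{p'}}\le C\delta^{1/p'}$ for $|h|\le\delta$. Let $v_\delta\in C_c^\infty(\Omega)$ be the mollification of $\tilde v$ at scale $\delta$. The mollifier has integral one and its gradient has integral zero, so

$$\|v-v_\delta\|_{L^{p'}}+\delta\|\nabla v_\delta\|_{L^{p'}}\le C\delta^{1/p'}.$$

By the gradient bound of Lemma 1,

$$\Big|\int vA_k\phi\Big|=\Big|\int(v-v_\delta)A_k\phi+\int\mu_k\nabla\phi\cdot\nabla v_\delta\Big|\le C\delta^{1/p'}\Big(\|A_k\phi\|+\delta^{-1}\|A_k\phi\|^{1/2}\|\phi\|^{1/2}\Big).$$

For $\phi\ne0$ choose $\delta^2=\|\phi\|/\|A_k\phi\|$. Since $1/(2p')=1-\kappa$, this proves (6).

For $\phi\in\mathcal D$ write $A\phi=Ae^{-A}\phi+\int_0^1A^2e^{-tA}\phi\,dt$. By (6) and (5), the integrand has $Z^2$-norm at most $Ct^{\beta-\kappa-1}\|\phi\|_{X_\beta}$. Together with (1) and uniqueness in $W^{1,2}_\Gamma$, this gives

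$$\|\phi\|_{W^{1,q}}\le C\|A\phi\|_{Z^2}\le C\|\phi\|_{X_\beta}.$$

Conclude by density. ∎

Fix $\alpha\in(0,\eta]$ so small that $\beta:=\theta-\alpha>\kappa$. Write $[v]_{\gamma,E}$ for the $\gamma$-Hölder seminorm of an $E$-valued function. The next estimate is classical (Da Prato–Grisvard, Sinestrari; see [8, §4.3]). We include its proof.

**Lemma 3.** *Let $M\in C^\theta([0,T];X)$ with $M(0)\in X_\theta$. The equation $v(t)+B\int_0^tv=M(t)$ has exactly one solution $v\in C([0,T];X)$, namely*

$$v(t)=e^{-tB}M(t)+\int_0^tBe^{-(t-s)B}\big(M(t)-M(s)\big)\,ds.\tag{7}$$

*With $C$ independent of $T$,*

$$[v]_{\theta,X}+[v]_{\alpha,X_\beta}\le C\big(\|M(0)\|_{X_\theta}+[M]_{\theta,X}\big).$$

*Proof.* Apply (T1) to $w=\int_0^tv$. Inserting Duhamel's integral into $v=M-Bw$ gives (7).

Let $\sigma\in\{0,\beta\}$ and $h=t-s>0$. The constant $M(0)$ contributes $e^{-tB}M(0)$ to $v$. By (5), its increment in $X_\sigma$ is at most

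$$C\|M(0)\|_{X_\theta}\int_s^ta^{\theta-\sigma-1}\,da\le Ch^{\theta-\sigma}\|M(0)\|_{X_\theta}.$$

So assume $M(0)=0$, and extend $M$ by zero to negative times. The kernel $\Lambda(a)=Be^{-aB}$ satisfies $\int_h^\infty\Lambda=e^{-hB}$, because $B$ is invertible. Thus $v(t)=\int_0^\infty\Lambda(a)(M(t)-M(t-a))\,da$, and

$$\begin{aligned}v(t)-v(s)={}&\int_0^h\Lambda(a)\big(M(t)-M(t-a)\big)\,da+e^{-hB}\big(M(t)-M(s)\big)\\&+\int_0^\infty\big(\Lambda(a+h)-\Lambda(a)\big)\big(M(s)-M(s-a)\big)\,da.\end{aligned}$$

By (5), the $X_\sigma$-norm is at most $C[M]_{\theta,X}$ times

$$\int_0^ha^{\theta-\sigma-1}da+h^{\theta-\sigma}+\int_0^\infty a^\theta\big(a^{-1-\sigma}-(a+h)^{-1-\sigma}\big)\,da=Ch^{\theta-\sigma}.$$

The integrals converge because $0<\theta-\sigma<1$. ∎

## 4. Reformulation

Poisson's equation has to be solved only once, at the initial time. We use Stampacchia's truncation argument.

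**Lemma 4.** *Given $\phi(0)=\phi^0$, Poisson's equation at $t=0$ has exactly one solution $\psi^0\in W$.*

*Proof.* Put $\zeta=\phi^0+z(0)\in(L^\infty)^2$. The equation is $P\psi+\nu(\psi)=d(0)$, where

$$\nu(s)=\rho_2(0)F_2(\zeta_2+s)-\rho_1(0)F_1(\zeta_1-s)\ \text{ on }\Omega,\qquad \nu=0\ \text{ elsewhere}.$$

The function $\nu$ is nondecreasing and locally Lipschitz in $s$, uniformly in $x$. Monotonicity gives uniqueness.

Let $w=P^{-1}(d(0)-\nu(0))\in W$ and $L=\|w\|_{L^\infty}$. Let $\pi$ be truncation to $[-2L,2L]$. By (T3) there is $\psi\in\widehat W^{1,2}_{\widehat\Gamma}$ with $P\psi+\nu(\pi\psi)=d(0)$. Put $v=(\psi-w-L)^+$. Since $\psi>0$ wherever $v>0$,

$$\langle Pv,v\rangle\le\langle P(\psi-w),v\rangle=\int\big(\nu(0)-\nu(\pi\psi)\big)v\le0.$$

So $v=0$ and $\psi\le2L$. Likewise $\psi\ge-2L$. Thus $\pi\psi=\psi$, and (1) gives $\psi\in W$. ∎

Put $Y=X_\beta\times W$ and $V=X_\theta\times W$, with the sum norms, and let $y^0=(\phi^0,\psi^0)\in V$. Define

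$$H_k(s)=\int_0^s\frac{F_k'}{G_k},\qquad U=\rho H(\chi).$$

Then $H_k\in C^2$ and $H_k'>0$. For $t\in I$ and $y=(\phi,\psi)\in Y$, set

$$\begin{aligned}
\ell_k&=r_k(t,\psi+\psi_\circ,\phi+\Phi)+\nabla G_k(\chi_k)\cdot\mu_k\nabla(\phi_k+\Phi_k)&&\in L^p,\\
S_k&=\ell_k-G_k(\chi_k)A_k\phi_k&&\in Z,\\
f(t,y)&=\ell/G(\chi)+\rho'\,(H-F/G)(\chi)&&\in X,\\
g(t,y)&=P^{-1}(d'+S_1-S_2)&&\in W.
\end{aligned}$$

Both $f$ and $g$ are $\eta$-Hölder in $t$ and Lipschitz in $y$, uniformly on bounded subsets of $Y$. This follows from Lemma 2 and the hypotheses. Indeed, the products $L^q\times L^q\to L^p$ and $W^{1,q}\times Z\to Z$ are bounded, and composition with a $C^2$ function is Lipschitz on bounded subsets of $W^{1,q}\hookrightarrow L^\infty$.

**Lemma 5.** *A pair $y=(\phi,\psi)$ with regularity (2) is a solution if and only if*

$$U'+A\phi=f(t,y),\qquad \psi'=g(t,y)\quad\text{on }(0,T),\qquad y(0)=y^0.\tag{8}$$

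*Proof.* Each $\chi_k$ is continuous in $W^{1,q}\hookrightarrow L^\infty$ and, on $(0,T)$, continuously differentiable in $L^p$. We have

$$u(t)-u(s)=(\rho(t)-\rho(s))F(\chi(s))+\rho(t)\big(F'(\chi(t))+o(1)\big)(\chi(t)-\chi(s)),$$

where $o(1)\to0$ in $L^\infty$ as $s\to t$. Hence $u'=\rho'F(\chi)+\rho F'(\chi)\chi'$, which is continuous in $X$. The same argument applies to $U$, and gives

$$U'=u'/G(\chi)+\rho'\,(H-F/G)(\chi).$$

Next test $A_k(\phi_k+\Phi_k)=A_k\phi_k$ with $G_k(\chi_k)v$, where $v\in W^{1,2}_\Gamma$. The product rule gives $\operatorname{div}j_k+r_k=S_k$ for $t>0$.

These formulas show that (3) holds automatically. They also show that the continuity equations $u'=S$ are equivalent to $U'+A\phi=f$. When these equations hold,

$$(P\psi-d-u_1+u_2)'=P(\psi'-g).$$

So Poisson's equation holds on $[0,T]$ exactly when it holds at $t=0$ and $\psi'=g$. Now apply Lemma 4. ∎

## 5. Proof of the theorem

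### Step 1. The contraction estimate

On an interval $J=[\tau,T]$, the integrated form of the equations in (8) is

$$U(t)-U(\tau)+A\int_\tau^t\phi=\int_\tau^tf,\qquad \psi(t)=\psi(\tau)+\int_\tau^tg,\tag{9}$$

where $f$ and $g$ are evaluated along $y$. For a path $y:J\to Y$ put

$$N(y)=[\phi]_{\theta,X}+[\phi]_{\alpha,X_\beta}+[\psi]_{\theta,W}.$$

Let $0<\delta\le T_1$ and $J\subset[0,\delta]$. Call $y$ *admissible* if $N(y)<\infty$, $y(\tau)\in V$ and $\sup_J\|y-y^0\|_Y\le\delta$. The constants in this step are independent of $\delta$, $J$ and the paths.

Set $c^0=\rho(0)H'(\chi^0)$, where $\chi^0=\phi^0+\iota\psi^0+z(0)$. Let $B=(c^0)^{-1}A$ and $R=\chi-U/c^0$. For admissible $y$, define $\mathcal Ty=(\hat\phi,\hat\psi)$ by

$$\hat\psi(t)=\psi(\tau)+\int_\tau^tg,$$

$$\hat\phi(t)+B\int_\tau^t\hat\phi=R(t)-\iota\hat\psi(t)-z(t)+\frac1{c^0}\Big(U(\tau)+\int_\tau^tf\Big).$$

The last right-hand side lies in $C^\theta(J;X)$ and equals $\phi(\tau)$ at $t=\tau$. So Lemma 3 applies, and $\mathcal Ty(\tau)=y(\tau)$. The equation $\mathcal Ty=y$ is exactly (9).

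Let $y$ and $\bar y$ be admissible. Put $\Delta=N(y-\bar y)$, $\Delta_0=\|y(\tau)-\bar y(\tau)\|_V$ and $w=\chi-\bar\chi$. Then

$$[w]_{\theta,X}\le C\Delta,\qquad \sup_J\|w\|_{L^\infty}\le C\sup_J\|y-\bar y\|_Y\le C(\Delta_0+\delta^\alpha\Delta).\tag{10}$$

With $\Theta(t,\xi)=1-\rho(t)H'(\xi)/c^0$, we have, componentwise and pointwise in $x$,

$$(R-\bar R)(t)=\int_0^{w(t)}\Theta(t,\bar\chi(t)+\xi)\,d\xi.$$

To compare times $s$ and $t$, split this integral at $w(s)$. Every second argument of $\Theta$ that occurs is within $C\delta^\eta$ of $\chi^0$. There $|\Theta|\le\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$, by (R) and $\Theta(0,\chi^0)=0$. Hence

$$|(R-\bar R)(t)-(R-\bar R)(s)|\le\omega(\delta)|w(t)-w(s)|+C|w(s)|\big(|\rho(t)-\rho(s)|+|\bar\chi(t)-\bar\chi(s)|\big).$$

Take $L^p$ norms, and use (10) and $[\rho]_{\theta,X}+[\bar\chi]_{\theta,X}\le C(1+N(\bar y))$. The differences of the integrals of $f$ and $g$ have $\theta$-Hölder seminorms at most $C\sup_J\|y-\bar y\|_Y$. Lemma 3 therefore gives

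$$N(\mathcal Ty-\mathcal T\bar y)\le C\omega(\delta)\Delta+C\big(1+N(\bar y)\big)(\Delta_0+\delta^\alpha\Delta).$$

For the constant path $y^0$, Lemma 3 gives $N(\mathcal Ty^0)\le K$, with $K>0$ independent of $J$. We can now fix $\delta$ so small that

$$N(\mathcal Ty-\mathcal T\bar y)\le\tfrac12N(y-\bar y)+C\|y(\tau)-\bar y(\tau)\|_V\qquad\text{whenever }N(\bar y)\le2K.\tag{11}$$

Only one of the two paths needs the bound $2K$. This will give uniqueness in the whole class (2).

### Step 2. Existence for the integrated equations

Choose $T\le\delta$ with $2KT^\alpha\le\delta$. The paths on $[0,T]$ with $y(0)=y^0$ and $N(y)\le2K$ are admissible. They form a complete metric space with distance $N(y-\bar y)$. By (11), $\mathcal T$ is a contraction on this space, and it maps the space into itself because $N(\mathcal Ty)\le K+\frac12N(y)$. Its fixed point $y$ solves (9) with $\tau=0$.

### Step 3. The fixed point is a classical solution

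Since $y\in C^\alpha([0,T];Y)$, the functions $f$ and $g$ are $\alpha$-Hölder along $y$. Hence $\psi\in C^{1,\alpha}([0,T];W)$ and $\chi-\phi\in C^{1,\alpha}([0,T];X)$.

Moreover, $\chi$ is $\theta$-Hölder in $L^p$ and $\alpha$-Hölder in $W^{1,q}$. The Gagliardo–Nirenberg inequality

$$\|v^2\|=\|v\|_{L^q}^2\le C\|v\|^{1/\kappa}\|v\|_{W^{1,q}}^{2-1/\kappa}$$

therefore gives

$$\big\|(\chi(t)-\chi(s))^2\big\|\le C|t-s|^{\theta/\kappa}\le C|t-s|^{1+\alpha}.$$

Also $\|\rho(t)-\rho(s)\|\,\|\chi(t)-\chi(s)\|_{L^\infty}\le C|t-s|^{1+\alpha}$. Put $c(t)=\rho(t)H'(\chi(t))$. This function is continuous in $L^\infty$ and has a uniform positive lower bound. Taylor's formula yields, in $X$ and uniformly for $s,t\in[0,T]$,

$$U(t)-U(s)=c(t)\big(\chi(t)-\chi(s)\big)+(t-s)\rho'(t)H(\chi(t))+O(|t-s|^{1+\alpha}).\tag{12}$$

Fix $t>0$, and now freeze the coefficient at this time: let $B=c(t)^{-1}A$. The bounds (5) are uniform in $t$. Equation (9) reads

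$$\phi(s)+B\int_0^s\phi=M(s),\qquad M(s):=\phi(s)+c(t)^{-1}\Big(U(0)-U(s)+\int_0^sf\Big).$$

By (12), for $s\le t$,

$$M(t)-M(s)=(t-s)m(t)+E(s),\qquad \|E(s)\|\le C(t-s)^{1+\alpha},$$

where $m=c^{-1}(f-\rho'H(\chi))-(\chi-\phi)'\in C([0,T];X)$. Insert this into (7) and integrate the term containing $m(t)$ by parts. Since $M(0)=\phi^0$, we obtain

$$\phi(t)=e^{-tB}\big(\phi^0+E(0)\big)+\int_0^te^{-sB}m(t)\,ds+\int_0^tBe^{-(t-s)B}E(s)\,ds.\tag{13}$$

We read off the three properties of $\phi$ required in (2).

*Continuity in $\mathcal D$.* By (5), all terms of (13) lie in $\mathcal D$, and

$$B\phi(t)-m(t)=Be^{-tB}\big(\phi^0+E(0)\big)-e^{-tB}m(t)+\int_0^tB^2e^{-(t-s)B}E(s)\,ds.$$

The integrand has $X_{\alpha/2}$-norm at most $C(t-s)^{\alpha/2-1}$. So for each $\tau>0$, the right-hand side is bounded in $X_{\alpha/2}$, uniformly for $t\in[\tau,T]$. This space embeds compactly into $X$, and $c$ and $m$ are continuous. Hence $\{A\phi(t):\tau\le t\le T\}$ is relatively compact in $X$. Since $A$ is closed and $\phi$ is continuous in $X$, it follows that $A\phi\in C((0,T];X)$.

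*Differentiability.* Now (9) gives $U\in C^1((0,T];X)$ and $U'+A\phi=f$. By (12), $\chi$ is differentiable, with continuous derivative $c^{-1}(U'-\rho'H(\chi))$. Hence $\phi\in C^1((0,T];X)$.

*Continuity in $X_\theta$ at $0$.* By (13) and (5), $\|\phi(t)-e^{-tB}\phi^0\|_{X_\theta}\le Ct^{1-\theta}$. For every $v\in\mathcal D$, (5) also gives

$$\|e^{-tB}\phi^0-\phi^0\|_{X_\theta}\le C\|\phi^0-v\|_{X_\theta}+Ct^{1-\theta}\|Av\|.$$

Since $\mathcal D$ is dense in $X_\theta$, we conclude that $\phi(t)\to\phi^0$ in $X_\theta$.

Thus $y$ satisfies (2) and (8). By Lemma 5 it is a solution.

### Step 4. Uniqueness

Let $\bar y$ be the solution just constructed, and let $y$ be any solution. By Lemma 5, $y(0)=y^0$. Choose $T_*>0$, smaller than both existence times, such that $\|y-y^0\|_Y\le\delta$ on $[0,T_*]$.

For $0<\tau<T_*$, the path $y$ is $C^1$ in $X\times W$ on $[\tau,T_*]$, and $\phi$ is bounded in $\mathcal D$ there. By (T2), $\phi$ is $(1-\beta)$-Hölder in $X_\beta$. So $y$ is admissible on this interval. Both paths satisfy (9) there, so (11) gives

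$$N_{[\tau,T_*]}(y-\bar y)\le2C\|y(\tau)-\bar y(\tau)\|_V\longrightarrow0\qquad(\tau\to0).$$

Hence $y=\bar y$ on $[0,T_*]$.

Finally, suppose two solutions agree up to a time $t_*$ before the end of their common interval. As noted in Section 2, $\rho$ is continuous in $L^\infty$ on that whole interval. Since $\phi(t_*)\in X_\theta$, the argument applies with initial time $t_*$, and the solutions agree beyond $t_*$. By continuity they agree throughout. ∎

## 6. The balance law

The integral balance law [7, Theorem 7.6] follows in the usual way. Let $\Omega'\subset\Omega$ be a Lipschitz domain. By (3), the functional

$$v\mapsto\int_{\Omega'}\big(j_k(t)\cdot\nabla v+v\operatorname{div}j_k(t)\big)$$

is bounded on $W^{1,q'}(\Omega')$, vanishes on $W_0^{1,q'}(\Omega')$, and depends continuously on $t>0$. It therefore defines a unique normal flux $j_{k\nu}(t)$, continuous in $t$, in the dual of the trace space $W^{1-1/q',q'}(\partial\Omega')$. Taking $v=1$ and using (4) gives

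$$\frac{d}{dt}\int_{\Omega'}u_k=\langle j_{k\nu},1\rangle+\int_{\Omega'}r_k .$$
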